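\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}

\title[Weighted GN inequalities via the Knothe map]{Three-weighted Gagliardo-Nirenberg inequalities via the Knothe map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Gagliardo-Nirenberg inequalities with three weights on convex cones due to Balogh, Don and Krist\'aly, with the same constants and on the same Sobolev space. The proof uses monotone functions of one variable and a single cut-off. It needs neither Brenier's theorem nor the Monge-Amp\`ere equation, and the function is never smoothed. The rigidity theorem follows without regularity theory, because for an extremal function the Knothe map does not depend on the coordinates. The same argument identifies the extremals of the dual inequality.
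\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mass transport has been a standard route to sharp Sobolev-type inequalities since Gromov \cite{Gromov} derived the isoperimetric inequality from the triangular map of Knothe \cite{Knothe} and Rosenblatt \cite{Rosenblatt}. Cordero-Erausquin, Nazaret and Villani \cite{CENV} used the Brenier map to obtain the sharp Sobolev and Gagliardo-Nirenberg inequalities in $\R^n$. Their method was extended to one weight by Nguyen \cite{Nguyen} and Lam \cite{Lam}, to two weights by Balogh, Guti\'errez and Krist\'aly \cite{BGK}, and to three weights by Balogh, Don and Krist\'aly \cite{BDK}. This note gives a simpler proof of the main results of \cite{BDK}, which we now recall.

Throughout, $n\geq2$, $1<p<\infty$, $p'=p/(p-1)$, and $E\subseteq\R^n$ is an open convex cone. The weights $\omega_i\colon E\to(0,+\infty)$, $i\in\{1,2,3\}$, are of class $\mathcal C^1$ and homogeneous of degree $\tau_i>-n$. We fix $\gamma\neq1$ with $\gamma>\max\{1-1/n,1/p'\}$ and put $\alpha=\frac1{p(\gamma-1)+1}$. The following is a standing assumption.

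\medskip
\noindent{\sc Condition (C)}: \textit{For some $K\in\R$, some $C_0>0$ and all $x,y\in E$,
\begin{multline*}
\left(\frac1{1-\gamma}-n\right)\left(\left(\frac{\omega_2(y)}{\omega_2(x)}\right)^{\frac1p}\left(\frac{\omega_1(y)}{\omega_1(x)}\right)^{\frac1{p'}-\gamma}\right)^{\frac1{1-n(1-\gamma)}}\\
\leq\left(\frac1{1-\gamma}+K\right)\frac{\omega_3(x)}{\omega_1^{1/p'}(x)\omega_2^{1/p}(x)}+C_0\left(\frac1p\frac{\nabla\omega_2(x)}{\omega_2(x)}+\frac1{p'}\frac{\nabla\omega_1(x)}{\omega_1(x)}\right)\cdot y.
\end{multline*}}

Let $\dot W=\dot W^{p,\alpha}(\omega_1,\omega_2;E)$ be the space of weakly differentiable functions $u$ on $E$ with $u\in L^{\alpha p}(\omega_1;E)$ and $|\nabla u|\in L^p(\omega_2;E)$. Let $\mathcal G$ be the set of functions $G\geq0$ on $E$ such that $\int_EG\omega_1=1$ and both
\[
I(G)=\int_EG^\gamma\omega_1^{\frac1{p'}}\omega_2^{\frac1p}dy\quad\text{and}\quad J(G)=\int_EG|y|^{p'}\omega_1dy
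\]
are finite. Set
\[
L=-(n+\tau_1)\gamma+n+\tau_3,\qquad M=p+\frac{n+\tau_1}\alpha-(n+\tau_2),\qquad Q(G)=\frac{J(G)^{\frac L{p'}}}{I(G)^{\frac Mp+L}}.
\]
The main theorem is \cite[Theorem 1.1]{BDK}.

\begin{theorem}\label{th1} $(\gamma<1)$ Assume that $\gamma<1$, $L>0$, $M\geq0$ and $\frac1{1-\gamma}+K\geq0$. Then every $u\in\dot W$ satisfies
\begin{equation}\label{GN1}
\left(\int_E|u|^{\alpha p}\omega_1dx\right)^{\frac1{\alpha p}}\leq{\sf C}_1\left(\int_E|\nabla u|^p\omega_2dx\right)^{\frac{\theta_1}p}\left(\int_E|u|^{\alpha p\gamma}\omega_3dx\right)^{\frac{1-\theta_1}{\alpha p\gamma}},
\end{equation}
where $\theta_1=\frac L{\alpha\gamma M+L}\in(0,1]$, ${\sf C}_1=\left(C_{K,L,M,C_0}\inf_{\mathcal G}Q\right)^{\frac1{\alpha\gamma M+L}}$ and
\[
C_{K,L,M,C_0}=\left(\frac1{1-\gamma}+K\right)^{\frac Mp}C_0^{L-(1-\gamma)n\left(\frac Mp+L\right)}(\gamma\alpha)^L(1-\gamma)^{\frac Mp+L}\frac{(M+pL)^{\frac Mp+L}}{M^{\frac Mp}L^L}.
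\]
If $\frac1{1-\gamma}+K=0$, then $M=0$. When $M=0$, we read $0^0=1$ and omit the last factor of \eqref{GN1}.
\end{theorem}

Equality in \eqref{GN1} forces the weights to be proportional.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, let $u\in\dot W\setminus\{0\}$ give equality in \eqref{GN1}. Then $\omega_2/\omega_1$ is constant, and so is $\omega_3/\omega_1$ if $M>0$. The function $\omega_1^{\frac{1-\gamma}{1-n(1-\gamma)}}$ is concave, and
\[
u(x)=A(\lambda+|x+x_0|^{p'})^{\frac1{1-\alpha}},\quad x\in E,
\]
where $A\neq0$, $\lambda>0$, $x_0\in-\overline E\cap\overline E$ and $\omega_1(\cdot+x_0)=\omega_1$.
\end{theorem}

This is \cite[Theorem 1.2]{BDK}, where the infimum of $Q$ is also assumed to be attained. Pagliarin and Simonov \cite{PS} recently found the minimizer of $Q$ under an integrability assumption on the weights, and used it to improve the rigidity statement. We borrow their argument at that point. The proviso $M>0$ is necessary, see Example \ref{ex}.

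The dual inequality is \cite[Theorem 1.3]{BDK}.

\begin{theorem}\label{th3} $(\gamma>1)$ Assume that $\gamma>1$, $L<0$ and $1+K(1-\gamma)>0$. Then $\tau_3=\frac{\tau_1}{p'}+\frac{\tau_2}p$, $M>0$, and every $u\in\dot W$ satisfies
\begin{equation}\label{GN2}
\left(\int_E|u|^{\alpha p\gamma}\omega_3dx\right)^{\frac1{\alpha p\gamma}}\leq{\sf C}_2\left(\int_E|\nabla u|^p\omega_2dx\right)^{\frac{\theta_2}p}\left(\int_E|u|^{\alpha p}\omega_1dx\right)^{\frac{1-\theta_2}{\alpha p}},
\end{equation}
where $\theta_2=-\frac L{\alpha\gamma M}\in(0,1)$, ${\sf C}_2=\big(\tilde C_{K,L,M,C_0}\inf_{\mathcal G}Q^{-1}\big)^{\frac1{\alpha\gamma M}}$ and
\[
\tilde C_{K,L,M,C_0}=\left(\frac1{\gamma-1}-K\right)^{-\frac Mp}C_0^{-L+(1-\gamma)n\left(\frac Mp+L\right)}(\gamma\alpha)^{-L}(\gamma-1)^{-\frac Mp-L}\frac{M^{\frac Mp}(-L)^L}{(M+pL)^{\frac Mp+L}}.
\]
\end{theorem}

The equality case of \eqref{GN2} was left open in \cite{BDK}, and we know of no later treatment with weights. Our proof of Theorem \ref{th2} covers it as well.

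\begin{theorem}\label{th4}
In the setting of Theorem \ref{th3}, let $u\in\dot W\setminus\{0\}$ give equality in \eqref{GN2}. Then
\[
u(x)=A(\lambda-|x+x_0|^{p'})_+^{\frac1{1-\alpha}},\quad x\in E,
\]
where $A\neq0$, $\lambda>0$ and $x_0\in-\overline E\cap\overline E$. On $\{u\neq0\}$ the three weights are proportional and $\nabla\omega_1\cdot x_0=0$. If $\omega_1=\omega_2$, then $\omega_1(\cdot+x_0)=\omega_1$ on all of $E$.
\end{theorem}

The only earlier proof of Theorems \ref{th1} and \ref{th3} that we know is the original one. It relies on Brenier's theorem, Alexandrov's second derivatives and the almost everywhere Monge-Amp\`ere equation. Its longest step is an integration by parts against the Laplacian of a convex function, justified by a three-parameter approximation. For rigidity, one must further prove that the extremal is locally Lipschitz and positive, exclude a singular part of that Laplacian, and reduce to the one-weighted theorem.

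Three observations remove these steps.
\begin{itemize}
\item The $i$-th component of the Knothe map is monotone in $x_i$. Hence the integration by parts is Fatou's lemma for difference quotients, and it applies directly to Sobolev functions.
\item Condition (C) itself gives the growth bound needed to remove a cut-off at infinity.
\item In the equality case, H\"older's inequality expresses the map in terms of $u$. The Knothe maps of all orthonormal bases therefore coincide, which is possible only for a homothety.
\end{itemize}
We construct the map below. Besides elementary inequalities and measure theory, the proofs use only Lebesgue's differentiation theorems on the line and textbook properties of weak derivatives.

Several ingredients are not new. The sequence of transport, AM-GM, integration by parts and H\"older comes from \cite{Gromov,CENV}, and it is well known that Knothe's map can replace Brenier's in such arguments. From \cite{BDK} we take the use of (C) at $y=T(x)$, the cut-off near $\partial E$, the dilation argument, and the differentiation of (C) at a contact point. Gromov's proof was used for equality cases by Brothers and Morgan \cite{BM}. The use of Knothe maps in all directions is discussed, for the isoperimetric problem, by Figalli, Maggi and Pratelli \cite{FMP}.

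Section \ref{s2} contains the complete proofs of Theorems \ref{th1} and \ref{th3}. Section \ref{s3} treats the equality cases, and Section \ref{s4} gives an example concerning the case $M=0$.

\section{The inequalities: proof of Theorems \ref{th1} \& \ref{th3}}\label{s2}

We work under the assumptions of one of the two theorems and write
\[
N=\frac1{1-\gamma},\quad q=\alpha p\gamma,\quad m=\frac Mp,\quad\sigma=\omega_1^{\frac1{p'}}\omega_2^{\frac1p},\quad\nu=(\sigma\omega_1^{-\gamma})^N,\quad h=\nu^{\frac1{N-n}}.
\]
Thus $N>\max\{n,p\}$ if $\gamma<1$, while $N<0$ and $N+K<0$ if $\gamma>1$. In both cases $q>1$ and $(q-1)p'=\alpha p$. Condition (C) becomes
\begin{equation}\label{C}
(N-n)\,\sigma(x)\frac{h(y)}{h(x)}\leq(N+K)\,\omega_3(x)+C_0\nabla\sigma(x)\cdot y,\quad x,y\in E.
\end{equation}
Let $\tau$ and $\kappa$ be the degrees of $\sigma$ and $h$. Since $\frac1{\alpha p}=\gamma-\frac1{p'}$, we have
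\[
m=1+\gamma(n+\tau_1)-n-\tau,\qquad L+m=1+\tau_3-\tau,\qquad\kappa=1-\frac{mN}{N-n}.
\]
We record two consequences of \eqref{C}.
\begin{itemize}
\item \textit{Case $\gamma<1$.} Fixing $x$ shows that $h(y)\leq C(1+|y|)$, that is,
\begin{equation}\label{growth}
\nu(y)\leq C'(1+|y|)^{N-n},\quad y\in E.
\end{equation}
If $M=0$, then $\kappa=1$. Replacing $y$ by $ty$, dividing by $t$ and letting $t\to\infty$, we obtain \eqref{C} with $K=-N$. Since ${\sf C}_1$ does not depend on $K$ in this case, \emph{we take $K=-N$ whenever $M=0$.}
\item \textit{Case $\gamma>1$.} The choice $y=x$ shows that $\omega_3/\sigma$ is bounded above, so $\tau_3=\tau$. Hence $m=1-L>1$ and $\kappa<1$. Taking $y=tx$, dividing by $t$ and letting $t\to\infty$ gives $\tau\geq0$.
\end{itemize}

For positive numbers $s,t_1,\dots,t_n$, the weighted AM-GM inequality gives
\begin{equation}\label{AG}
N(s^{N-n}t_1\cdots t_n)^{\frac1N}\leq(N-n)s+t_1+\dots+t_n,
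\end{equation}
with equality only if all $t_i$ equal $s$. For $N<0$, write the left side as $Nz$ and observe that $s$ is the geometric mean of $z,t_1,\dots,t_n$ with weights proportional to $-N,1,\dots,1$.

In the next lemma, $\partial_iT_i$ is the pointwise derivative and $\dv T=\sum_i\partial_iT_i$.

\begin{lemma}[Knothe map]\label{lem}
Let $\rho,\eta$ be Borel probability densities on $\R^n$, and let $\Omega=\{\rho>0\}$. There is a Borel map $T\colon\R^n\to[-\infty,\infty]^n$ such that:
\begin{itemize}
\item[(i)] $T_i$ depends only on $x_1,\dots,x_i$ and is non-decreasing in $x_i$;
\item[(ii)] $T$ pushes $\rho\,dx$ forward to $\eta\,dy$;
\item[(iii)] $\rho=\eta(T)\prod_i\partial_iT_i$ a.e.\ on $\Omega$;
\item[(iv)] if $0\leq\Phi\in W^{1,1}(\R^n)$ vanishes outside $\Omega$ and $\int_\Omega|T||\nabla\Phi|<\infty$, then
\[
\int_\Omega\Phi\dv T\,dx\leq-\int_\Omega T\cdot\nabla\Phi\,dx.
\]
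\end{itemize}
\end{lemma}

\begin{proof}
On the line, let $F$ and $H$ be the distribution functions of $\rho$ and $\eta$, and put $T(x)=\inf\{y\in\R:H(y)\geq F(x)\}$. This map is non-decreasing, and
\begin{equation}\label{quantile}
T(x)\leq y\iff F(x)\leq H(y).
\end{equation}
Since $F$ is continuous, $\{F\leq H(y)\}$ has $\rho$-measure $H(y)$, which is (ii). On the open interval $\{0<F<1\}$, which has full $\rho$-measure, $T$ is finite and $F=H\circ T$. At almost every $x\in\Omega$, the map $T$ is differentiable, $F'(x)=\rho(x)$ and, by (ii), $H'(T(x))=\eta(T(x))$. The chain rule gives (iii).

In higher dimensions, write $x=(x',x_n)$. Let $\bar\rho,\bar\eta$ be the marginals on $\R^{n-1}$, and let $\bar T$ be the map given for them by induction. For $\bar\rho$-almost every $x'$, the numbers $\bar\rho(x')$ and $\bar\eta(\bar T(x'))$ are positive and finite. For such $x'$, let $T_n(x',\cdot)$ be the one-dimensional map from $\rho(x',\cdot)/\bar\rho(x')$ to $\eta(\bar T(x'),\cdot)/\bar\eta(\bar T(x'))$. For all other $x'$, put $T_n=0$. Then $T=(\bar T,T_n)$ is Borel by \eqref{quantile} and satisfies (i). Fubini's theorem gives (ii), and multiplying the identities (iii) for $\bar T$ and $T_n$ gives (iii).

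For (iv), let $S=\max\{-j,\min\{T_i,j\}\}$. For $t>0$, a translation gives
\[
\int_{\R^n}\Phi(x)\frac{S(x+te_i)-S(x)}t\,dx=\int_{\R^n}S(x)\frac{\Phi(x-te_i)-\Phi(x)}t\,dx.
\]
The integrand on the left is non-negative, and the quotients on the right converge to $-\partial_i\Phi$ in $L^1$ as $t\to0$. Moreover, $\nabla\Phi=0$ a.e.\ outside $\Omega$. By Fatou's lemma,
\[
\int_{\Omega\cap\{|T_i|<j\}}\Phi\,\partial_iT_i\,dx\leq-\int_\Omega S\,\partial_i\Phi\,dx.
\]
Let $j\to\infty$ and sum over $i$.
\end{proof}

Both theorems follow from one estimate. For $0\leq f\in\dot W$, put
\[
P(f)=\int_Ef^q\omega_3dx,\qquad D(f)=\left(\int_E|\nabla f|^p\omega_2dx\right)^{\frac1p}.
\]
The product $(N+K)P(f)$ is read as $0$ when $N+K=0$.

\begin{proposition}\label{prop}
Let $0\leq f\in\dot W$ satisfy $\int_Ef^{\alpha p}\omega_1=1$, and let $G\in\mathcal G$. Then
\begin{equation}\label{key}
NC_0^{\frac nN}I(G)\leq(N+K)P(f)+C_0\,q\,D(f)J(G)^{\frac1{p'}}.
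\end{equation}
In particular, $P(f)<\infty$ if $\gamma>1$.
\end{proposition}

\begin{proof}
If $\gamma>1$, we may assume that $G$ has bounded support, by truncation, renormalization and monotone convergence. Apply Lemma \ref{lem} to $\rho=f^{\alpha p}\omega_1$ and $\eta=G\omega_1$, both extended by zero outside $E$. Then $T(x)\in E$ for a.e.\ $x\in\Omega$. With $\Psi=\rho\,(\nu(T)/\eta(T))^{1/N}$, property (ii) gives
\[
\int_\Omega\Psi\,dx=I(G),\qquad\int_\Omega\rho|T|^{p'}dx=J(G).
\]
As $(q-1)p'=\alpha p$, H\"older's inequality yields
\begin{equation}\label{Holder}
\int_\Omega f^{q-1}\sigma|\nabla f||T|\,dx\leq D(f)J(G)^{\frac1{p'}}.
\end{equation}

Take $s=h(T)/h$ and $t_i=C_0\partial_iT_i$ in \eqref{AG}, and multiply by $f^q\sigma=\rho^\gamma\nu^{1/N}$. Using (iii) and then \eqref{C} with $y=T(x)$, we obtain a.e.\ on $\Omega$
\begin{equation}\label{point}
\begin{aligned}
NC_0^{\frac nN}\Psi&\leq f^q\sigma\left((N-n)\frac{h(T)}h+C_0\dv T\right)\\
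&\leq(N+K)f^q\omega_3+C_0f^q(\nabla\sigma\cdot T+\sigma\dv T).
\end{aligned}
\end{equation}

Let $d(x)=\operatorname{dist}(x,\R^n\setminus E)$, with $d=\infty$ if $E=\R^n$, and let $B_r=\{|x|<r\}$. The Lipschitz functions
\[
\zeta_k(x)=\min\{1,(kd(x)-1)_+\}\cdot\min\{1,(2-|x|/k)_+\}
\]
have compact support in $E$ and increase to $1$ there. Since $E+y\subseteq E$ for $y\in E$, the function $d$ is non-decreasing in every direction $y\in E$. Therefore
\[
-T\cdot\nabla\zeta_k\leq\frac{|T|}k\mathbf 1_{B_{2k}\setminus B_k}\quad\text{a.e.\ on }\Omega.
\]

We have $f\in W^{1,p}_{\rm loc}(E)$, while $f^{q-1}$ and $f^{q-1}|T|\mathbf 1_\Omega$ belong to $L^{p'}_{\rm loc}(E)$. So (iv) applies to $\Phi=\zeta_kf^q\sigma$. Multiply \eqref{point} by $\zeta_k$, integrate and use (iv). The terms containing $\nabla\sigma$ cancel, which leaves
\begin{equation}\label{cut}
NC_0^{\frac nN}\int_\Omega\zeta_k\Psi\leq(N+K)\int_\Omega\zeta_kf^q\omega_3-C_0q\int_\Omega\zeta_kf^{q-1}\sigma\nabla f\cdot T+C_0R_k,
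\end{equation}
where
\[
R_k=\frac1k\int_{\Omega\cap B_{2k}\setminus B_k}f^q\sigma|T|\,dx.
\]
By monotone convergence and \eqref{Holder}, it remains to show that $R_k\to0$.

If $\gamma<1$, H\"older's inequality gives
\[
R_k\leq\frac1k\left(\int_{E\cap B_{2k}}\nu\right)^{\frac1N}\left(\int_{\Omega\setminus B_k}\rho|T|^{\frac1\gamma}\right)^\gamma.
\]
The first integral is $O(k^N)$ by \eqref{growth}. The second tends to $0$ because $1/\gamma<p'$.

If $\gamma>1$, then $T$ is essentially bounded on $\Omega$, and $\sigma|\nabla f^q|\in L^1(E)$ by H\"older's inequality. On almost every ray $\{r\xi:r>0\}\subset E$, $|\xi|=1$, the function $f^q$ is locally absolutely continuous. Its lower limit at infinity is $0$, since $\rho\in L^1$ and $n+\tau_1>0$. As $\tau\geq0$, the function $r^{n-1}\sigma(r\xi)$ is increasing, and so
\[
r^{n-1}(\sigma f^q)(r\xi)\leq\int_r^\infty t^{n-1}(\sigma|\nabla f^q|)(t\xi)\,dt.
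\]
Integrating in $\xi$ and averaging over $r\in(k,2k)$, we get
\[
R_k\leq\|T\|_{L^\infty(\Omega)}\int_{E\setminus B_k}\sigma|\nabla f^q|\,dx\to0.\qedhere
\]
\end{proof}

Now let $u\in\dot W\setminus\{0\}$ and $f=|u|\big(\int_E|u|^{\alpha p}\omega_1\big)^{-1/(\alpha p)}$. Non-zero constants do not belong to $\dot W$, so $D(f)>0$. Applying \eqref{key} to $f_\lambda(x)=\lambda^{\frac{n+\tau_1}{\alpha p}}f(\lambda x)$ gives, for all $\lambda>0$ and $G\in\mathcal G$,
\begin{equation}\label{scaled}
NC_0^{\frac nN}I(G)\leq a\lambda^{-L}+b\lambda^m,\qquad a=(N+K)P(f),\quad b=C_0qD(f)J(G)^{\frac1{p'}}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
The left side of \eqref{scaled} is positive. If $N+K=0$, letting $\lambda\to0$ shows that $m=0$. If $m>0$, we may assume $P(f)<\infty$, and the minimum of the right side over $\lambda$ is
\[
(L+m)\left(\frac am\right)^{\frac m{L+m}}\left(\frac bL\right)^{\frac L{L+m}}.
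\]
This formula also holds for $m=0$, where $a=0$. Raising to the power $L+m$, we obtain
\[
1\leq\frac{(N+K)^m\,C_0^{L-\frac nN(L+m)}q^L(L+m)^{L+m}}{N^{L+m}\,m^mL^L}\;Q(G)\,P(f)^mD(f)^L.
\]
The fraction equals $C_{K,L,M,C_0}$. Take the infimum over $G$ and the root of order $qm+L=\alpha\gamma M+L$. The result is \eqref{GN1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
We already know that $\tau_3=\tau$ and $m=1-L>1$. In particular, $\theta_2=\frac{m-1}{qm}\in(0,1)$. Since $N$ and $a$ are negative, \eqref{scaled} reads
\[
|a|\lambda^{m-1}-b\lambda^m\leq|N|C_0^{\frac nN}I(G).
\]
The maximum of the left side is $(|a|/m)^m(b/|L|)^L$. Hence
\[
P(f)^m\leq\frac{|N|\,C_0^{\frac nN-L}m^m|L|^L}{|N+K|^m\,q^L}\;Q(G)^{-1}D(f)^{-L}.
\]
The fraction equals $\tilde C_{K,L,M,C_0}$. Taking the infimum over $G$ and the root of order $qm=\alpha\gamma M$ gives \eqref{GN2}.
\end{proof}

\section{Extremal functions: proof of Theorems \ref{th2} \& \ref{th4}}\label{s3}

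We prove both theorems together. In $\pm$, the upper sign refers to $\gamma<1$ and the lower sign to $\gamma>1$.

\medskip
\underline{Step 1.} (The best $G$, following \cite{PS}) Let
\[
g_0(y)=c_0(1\pm|y|^{p'})_+^{-N},\qquad G_0=g_0\nu/\omega_1.
\]
We claim that $G_0\in\mathcal G$ for a suitable $c_0>0$. For $\gamma<1$, this follows from \eqref{growth} and $(N-1)p'>N$. For $\gamma>1$, inequality \eqref{C} with fixed $x$ bounds $h$ from below by a positive constant near the origin. Hence $\nu$ is bounded near the origin and, by homogeneity, on bounded sets.

The dilation $G\mapsto s^{-n-\tau_1}G(\cdot/s)$ multiplies $J$ by $s^{p'}$, $I$ by $s^{1-m}$, and $Q$ by $s^{m(L+m-1)}$. The last exponent vanishes. For $\gamma>1$ we have $L+m=1$, and for $\gamma<1$ we would otherwise get ${\sf C}_1=0$, contradicting \eqref{GN1}. It therefore suffices to compare $G_0$ with those $G=g\nu/\omega_1\in\mathcal G$ for which $J(G)=J(G_0)$. The concavity of $t\mapsto Nt^\gamma$ gives
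\[
Ng^\gamma-Ng_0^\gamma\leq N\gamma g_0^{\gamma-1}(g-g_0)\leq N\gamma c_0^{\gamma-1}(1\pm|y|^{p'})(g-g_0).
\]
Integrating against $\nu$, we get $NI(G)\leq NI(G_0)$. So $G_0$ attains the infimum that defines ${\sf C}_1$, respectively ${\sf C}_2$.

For an extremal $u$, equality thus holds in \eqref{scaled} with $G=G_0$ and some $\lambda$. Our conclusions are invariant under dilations, so we may assume that $f$ and $G_0$ give equality in \eqref{key}.

Let $\delta\geq0$ be the difference between the two ends of \eqref{point}. The derivation of \eqref{cut} remains valid with $\int_\Omega\zeta_k\delta$ added on the left. Letting $k\to\infty$, we find that $\delta=0$ a.e.\ on $\Omega$ and
\begin{equation}\label{eqH}
-\int_\Omega f^{q-1}\sigma\nabla f\cdot T\,dx=D(f)J(G_0)^{\frac1{p'}}.
\end{equation}

\underline{Step 2.} ($T$ is a homothety) By \eqref{eqH} and the equality case of H\"older's inequality,
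\[
\omega_1^{\frac1{p'}}f^{q-1}T=-J(G_0)^{\frac1{p'}}D(f)^{1-p}\,\omega_2^{\frac1{p'}}|\nabla f|^{p-2}\nabla f\quad\text{a.e.\ on }\Omega.
\]
This determines $T$ without reference to coordinates. Hence the Knothe map of any orthonormal basis agrees with $T$ a.e.\ on $\Omega$. Let the first basis vector $e$ range over a countable dense subset of the sphere. By Lemma \ref{lem}(i), there is a set $\Omega'\subseteq\Omega$ of full measure such that, for $x,x'\in\Omega'$,
\[
(x-x')\cdot e>0\ \Longrightarrow\ (T(x)-T(x'))\cdot e\geq0.
\]
By density this holds for every unit vector $e$. It follows that $T(x)-T(x')=c_{x,x'}(x-x')$ with $c_{x,x'}\geq0$.

For three non-collinear points of $\Omega'$, adding these relations around the triangle shows that the three coefficients are equal. Fix two points and vary the third. As lines are null sets, $T$ agrees a.e.\ on $\Omega$ with a map $x\mapsto cx+z$. Here $c>0$, because the image measure has a density. We write
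\[
T(x)=c(x+x_0).
\]

By Lemma \ref{lem}(ii), $\rho(x)=c^n\eta(c(x+x_0))$ a.e.\ on $\R^n$. So, up to a null set, $\Omega$ is the open convex set
\[
U=(E\cap B_R)-x_0,
\]
where $R=\infty$ if $\gamma<1$ and $R=1/c$ if $\gamma>1$. In particular, $U\subseteq E$. By monotonicity along lines, $\partial_iT_i=c$ a.e.\ on $U$. From now on $T$ denotes the affine map.

\medskip
\underline{Step 3.} (The weights on $U$) Both inequalities in \eqref{point} are equalities. By the equality case of \eqref{AG} and continuity, every $x\in U$ satisfies
\begin{equation}\label{hT}
h(T(x))=C_0c\,h(x),
\end{equation}
and \eqref{C} is an equality at $y=T(x)$. This point lies in the open set $E$, so the two sides of \eqref{C} have the same $y$-gradient there:
\[
(N-n)\frac{\nabla h(T(x))}{h(x)}=C_0\frac{\nabla\sigma(x)}{\sigma(x)}.
\]
Differentiating \eqref{hT} gives $\nabla h(T(x))=C_0\nabla h(x)$. Hence $\nabla\log\nu=\nabla\log\sigma$ on $U$, so that $\nu/\sigma=(\omega_2/\omega_1)^{(N-1)/p}$ is constant on $U$. As $N\neq1$, the functions $\omega_2$, $\sigma$ and $\nu$ are constant multiples of $\omega_1$ on $U$.

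\medskip
\underline{Step 4.} (The shape of $u$) We have $f^{\alpha p}\omega_1=c^ng_0(T)\nu(T)$ on $U$, and $-\frac N{\alpha p}=\frac1{1-\alpha}$. By Step 3, there is $A>0$ such that
\[
|u|=Aw\mathbf 1_U\ \text{ a.e.\ on }E,\qquad w=(1\pm|T|^{p'})_+^{\frac1{1-\alpha}}.
\]
The function $w$ is positive and of class $\mathcal C^1$ on the convex open set $V=E\cap(B_R-x_0)\supseteq U$, and vanishes on $E\setminus V$. The Sobolev function $u/w$ takes only the values $0$, $A$, $-A$ on $V$. Its gradient therefore vanishes, and it is constant. Thus $u$ is a constant multiple of $w$, as claimed.

It also follows that $U=V$, that is, $E\cap B_R=(E+x_0)\cap B_R$. The origin lies in the closure of this set, so $-x_0\in\overline E$. For small $t>0$,
\[
tx_0=(1-t)(-x_0)+x_0\in(\overline E+x_0)\cap B_R\subseteq\overline E.
\]
Hence $x_0\in\overline E$ as well, and $E+\R x_0=E$.

\medskip
\underline{Step 5.} (Translation invariance, $\omega_3$ and concavity) By \eqref{hT} and homogeneity,
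\[
h(y)=C_0c^{1-\kappa}h(y-sx_0)\quad\text{for }y\in E,\ s>|y|/R.
\]
Given $t\in\R$, apply this to $(y,s)$ and to $(y+tx_0,s+t)$ with $s$ large. We obtain $h(y+tx_0)=h(y)$, so $\nu$ is invariant along $x_0$ on $E$. By Step 3, $\nabla\omega_1\cdot x_0=\nabla\sigma\cdot x_0=0$ on $U$. Equality in \eqref{C} at $y=T(x)$ now reads
\[
C_0c\,(N-n-\tau)\,\sigma=(N+K)\,\omega_3\quad\text{on }U.
\]
If $M>0$, then $N+K\neq0$, and $\omega_3$ is a constant multiple of $\omega_1$ on $U$. Since $\nu=\omega_1$ when $\omega_1=\omega_2$, Theorem \ref{th4} is proved.

If $\gamma<1$, then $U=E=T(E)$. For each $x\in E$, inequality \eqref{C} gives an affine majorant of $h$ that touches it at $T(x)$. So $h$ is concave on $E$. It is a positive multiple of $\omega_1^{1/(N-n)}$, and $\frac1{N-n}=\frac{1-\gamma}{1-n(1-\gamma)}$. This proves Theorem \ref{th2}.\hfill$\square$

\section{A final example}\label{s4}

In the arXiv version of \cite[Theorem 1.2]{BDK}, the conclusion on $\omega_3$ is stated whenever $\frac1{1-\gamma}+K\neq0$. This is equivalent to our condition $M>0$ once $K$ is normalized as in Section \ref{s2}. Without that normalization, $\omega_3$ may be unconstrained.

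\begin{example}\label{ex}\rm
Let $E=\{x_n>0\}$, $\omega_1=\omega_2=x_n$, $N=n+1>p$ and $C_0=1$. Then \eqref{C} reads $y_n\leq(N+K)\omega_3(x)+y_n$. It holds for every $K\geq-N$ and every $\omega_3$. We have $M=0$ and $L=\tau_3$. For any $\tau_3>0$, the constant
\[
{\sf C}_1=\frac qN\inf_{G\in\mathcal G}\frac{J(G)^{1/p'}}{I(G)}
\]
depends neither on $K$ nor on $\omega_3$. It is the sharp constant in the Sobolev inequality with weight $x_n$, and it is attained by $u(x)=(1+|x|^{p'})^{\frac1{1-\alpha}}$, see \cite{Nguyen} and \cite[Theorem 3.1]{BDK}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDK} Z.\ M.\ Balogh, S.\ Don, A.\ Krist\'aly, \textit{Weighted Gagliardo-Nirenberg inequalities via Optimal Transport Theory and Applications}, arXiv:2205.09051.

\bibitem{BGK} Z.\ M.\ Balogh, C.\ E.\ Guti\'errez, A.\ Krist\'aly, \textit{Sobolev inequalities with jointly concave weights on convex cones}, Proc.\ Lond.\ Math.\ Soc.\ 122 (2021), 537--568.

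\bibitem{BM} J.\ E.\ Brothers, F.\ Morgan, \textit{The isoperimetric theorem for general integrands}, Michigan Math.\ J.\ 41 (1994), 419--431.

\bibitem{CENV} D.\ Cordero-Erausquin, B.\ Nazaret, C.\ Villani, \textit{A mass-transportation approach to sharp Sobolev and Gagliardo-Nirenberg inequalities}, Adv.\ Math.\ 182 (2004), 307--332.

\bibitem{FMP} A.\ Figalli, F.\ Maggi, A.\ Pratelli, \textit{A mass transportation approach to quantitative isoperimetric inequalities}, Invent.\ Math.\ 182 (2010), 167--211.

\bibitem{Gromov} M.\ Gromov, Appendix I in V.\ D.\ Milman, G.\ Schechtman, \textit{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math.\ 1200, Springer, 1986.

\bibitem{Knothe} H.\ Knothe, \textit{Contributions to the theory of convex bodies}, Michigan Math.\ J.\ 4 (1957), 39--52.

\bibitem{Lam} N.\ Lam, \textit{Sharp weighted isoperimetric and Caffarelli-Kohn-Nirenberg inequalities}, Adv.\ Calc.\ Var.\ 14 (2021), 153--169.

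\bibitem{Nguyen} V.\ H.\ Nguyen, \textit{Sharp weighted Sobolev and Gagliardo-Nirenberg inequalities on half space via mass transport and consequences}, arXiv:1307.1363.

\bibitem{PS} F.\ Pagliarin, N.\ Simonov, \textit{From weighted Carlson-Levin inequalities to weighted Gagliardo-Nirenberg inequalities}, arXiv:2608.22986.

\bibitem{Rosenblatt} M.\ Rosenblatt, \textit{Remarks on a multivariate transformation}, Ann.\ Math.\ Statist.\ 23 (1952), 470--472.

\end{thebibliography}

\end{document}
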